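\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath, amssymb}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\lcm}{lcm}
\renewcommand{\vec}[1]{\mathbf{#1}}

\begin{document}

\title{Bell inequalities, nonlinearity and the number of equivalence classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two problems on the $2^{2^n}$ Bell correlation inequalities for $n$ qubits are considered. A closed formula
for the number of their classes under the full relabeling group is derived for all $n$; for six qubits there
are $3\,130\,528\,740\,208$ classes. The relation between the maximal quantum violation $v_f$ and the
nonlinearity $N_f$ of the underlying boolean function is determined up to constant factors: for even $n$ the
bounds $\sqrt{2} \leqslant v_f \leqslant 1+2\sqrt{N_f}$ are the only constraints on a nontrivial inequality.
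The largest violation at nonlinearity $d$ is shown to be asymptotic to $2\sqrt{d/e}$. All inequalities with
$v_f<5/3$ are found, and their violations are $1$, $\sqrt{2}$ and $3/2$.
\end{abstract}

\maketitle

\section{Introduction}

Bell \cite{bell} turned the argument of Einstein, Podolsky and Rosen \cite{epr} into inequalities which
every local realistic model obeys and quantum mechanics can violate. For full correlations of $n$ parties
with two dichotomic observables each, the complete list was found by Werner and Wolf \cite{ww} and by
\.Zukowski and Brukner \cite{zb}. It has one member for each boolean function $f$ of $n$ variables. Werner
and Wolf also introduced the group $\mathcal{G}_n$ of relabelings, found its orbits for $n \leqslant 4$, and
proved that only the Mermin inequalities \cite{mermin} reach the largest violation.

Shchukin \cite{shchukin} studied this list with the tools of boolean function theory. Using Harrison's
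enumeration \cite{harrison}, he counted the classes under a subgroup of $\mathcal{G}_n$, the Jevons group
extended by negation. He posed two problems: to treat $\mathcal{G}_n$ itself, and to relate the maximal
quantum violation $v_f$ to the nonlinearity $N_f$. His numerical data for $n \leqslant 4$ suggested that
$v_f$ tends to grow with $N_f$. To my knowledge both problems have remained open. In particular, the table
\cite{oeis} of the numbers $N_n$ of $\mathcal{G}_n$-classes ends at $N_5=22442$ and gives no formula. Related
work has dealt with the functions of nonlinearity one \cite{liang}, with the existence of violations of
bipartite correlation facets \cite{escola}, and with two-valued Bell expressions whose violation disappears
when any party is fixed \cite{yang}.

In this work I address both problems. Section \ref{sec:class} gives $N_n$ for every $n$ as a sum over the
partitions of $n$ (statement D). Section \ref{sec:bell} lists all inequalities with $v_f<5/3$ (statement A),
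describes the possible pairs $(N_f,v_f)$ up to constant factors in $v_f$ (statement B), and finds the sharp
asymptotic constant in the upper bound (statement C). It turns out that high nonlinearity is necessary for a
large violation, but does not force one. No computer calculation is used.

\section{Boolean functions}

This section fixes the notation, which is mostly that of \cite{shchukin}, and collects the elementary facts
needed later.

\subsection{Nonlinearity}\label{sec:nl}

Let $V_n=\mathbf{Z}_2^n$ and let $F_n$ be the set of maps $V_n \to \mathbf{Z}_2$. The support of $f \in F_n$
is the set where $f=1$, and $\wt(f)$ is its size. The indicator of a set $S$ is written $1_S$. The
Walsh-Hadamard transform and the nonlinearity of $f$ are
\begin{equation}
  W_f(\vec{u})=\sum_{\vec{x} \in V_n}(-1)^{f(\vec{x}) \oplus \langle\vec{x},\vec{u}\rangle}, \qquad
  N_f=\min_{a\ \mathrm{affine}}\wt(f \oplus a)=2^{n-1}-\frac12\max_{\vec{u}}|W_f(\vec{u})|.
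\end{equation}
Put
\begin{equation}
  \rho_n=2^{n-1}-2^{\lceil n/2\rceil-1}.
\end{equation}
For even $n$ the Parseval equality gives $N_f \leqslant \rho_n$. Equality holds exactly for the bent
functions, defined by $|W_f| \equiv 2^{n/2}$. A sum of bent functions of disjoint sets of variables is bent.
For odd $n$, a bent function of $n-1$ of the variables has nonlinearity $\rho_n$. Two standard bent functions
of $2m$ variables are
\begin{equation}\label{eq:bent}
  s_2=\bigoplus_{1 \leqslant j<k \leqslant 2m}x_jx_k, \qquad
  r_m=\bigoplus_{1 \leqslant j \leqslant k \leqslant m}x_{2j-1}x_{2k}.
\end{equation}

To prescribe the nonlinearity we use the following remark: \textit{$N_f=\wt(f)$ if $\wt(f) \leqslant
2^{n-2}$, and also if the support of $f$ lies in that of a function $g$ with $N_g=\wt(g)$.} The first claim
holds because a nonzero affine function has weight at least $2^{n-1}$. The second follows from $N_f \geqslant
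N_g-\wt(f \oplus g)=\wt(f)$.

\subsection{Quadratic functions and graphs}\label{sec:graphs}

The graph of a function $f \in F_n$ of degree at most two has the vertices $1,\ldots,n$ and an edge $jk$ for
each monomial $x_jx_k$ of $f$. Two families of graphs will appear.

A \textit{chain graph} is a graph whose vertices can be ordered and colored black and white so that the
edges are exactly the pairs of a black vertex and a later white vertex. The graph of $r_m$ is an example. A
\textit{blown-up pentagon} consists of five disjoint nonempty sets $B_j$, $j \in \mathbf{Z}_5$, and possibly
isolated vertices. Its edges are all the pairs with one end in some $B_j$ and the other in $B_{j+1}$.

Call two disjoint edges separated if no edge joins them. The next fact is known (see \cite{cgtt} for the
non-bipartite case), and I include a proof for completeness: \textit{a graph with no triangle and no pair of
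separated edges is a chain graph or a blown-up pentagon.}

Suppose the graph is bipartite, with a black and a white side. Two black vertices with incomparable
neighborhoods would give separated edges. So the black vertices can be numbered $a_1,a_2,\ldots$ with
decreasing neighborhoods. List the white vertices not adjacent to $a_1$, then $a_1$, then the remaining white
vertices not adjacent to $a_2$, then $a_2$, and so on, ending with the white vertices left over. This is the
required order.

Otherwise take a shortest odd cycle. It has no chords, and a chordless cycle of length at least seven
contains separated edges. Hence it is a pentagon $u_j$, $j \in \mathbf{Z}_5$. No vertex has two consecutive
neighbors on it. If $u_j$ were the only neighbor of $w$ on it, then $wu_j$ and $u_{j+2}u_{j+3}$ would be
separated. Let $B_j \ni u_j$ be the set of vertices whose neighbors on the pentagon are exactly $u_{j-1}$ and
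$u_{j+1}$. A vertex $w$ outside all the $B_j$ thus has no neighbor on the pentagon. It is isolated, since an
edge $ww'$ would be separated from an edge of the pentagon (from $u_{j+2}u_{j+3}$ if $w' \in B_j$). The set
$B_j \cup B_{j+2}$ has the common neighbor $u_{j+1}$ and so contains no edge. Finally, $w \in B_j$ and $w'
\in B_{j+1}$ are adjacent, for otherwise $wu_{j-1}$ and $w'u_{j+2}$ are separated. This completes the proof.

\section{Bell inequalities}\label{sec:bell}

Here the maximal violation is written as a norm. Its properties are used first to find the least violated
inequalities and then to compare $v_f$ with $N_f$.

\subsection{Violations of Bell inequalities}

Let $E(\vec{u})$ be the mean of the product of the $n$ outcomes $\pm1$ when party $k$ uses the setting
$u_k$. The inequality belonging to $f \in F_n$ is
\begin{equation}\label{eq:bell}
  2^{-n}\sum_{\vec{u} \in V_n}W_f(\vec{u})E(\vec{u}) \leqslant 1.
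\end{equation}
Relabelings of parties, settings and outcomes form the group $\mathcal{G}_n$ of order $2^{2n+1}n!$. It acts
by \cite{ww,shchukin}
\begin{equation}\label{eq:group}
  f(\vec{x}) \to f(\pi\vec{x} \oplus \vec{y}) \oplus a(\vec{x}), \qquad
  \pi \in S_n, \quad \vec{y} \in V_n, \quad a\ \text{affine}.
\end{equation}
The largest quantum value $v_f$ of the left side of \eqref{eq:bell} is invariant under this action. By
\cite{ww},
\begin{equation}\label{eq:ww}
  v_f=2^{-n}\max_{|z_1|=\ldots=|z_n|=1}\Bigl|\sum_{\vec{u}}W_f(\vec{u})z_1^{u_1}\ldots z_n^{u_n}\Bigr|.
\end{equation}
Put $t_0(\varphi)=\cos\varphi$ and $t_1(\varphi)=i\sin\varphi$. For a real function $F$ on $V_n$ define
\begin{equation}
  Q_F(\varphi_1,\ldots,\varphi_n)=\sum_{\vec{x}}F(\vec{x})\prod_{k=1}^nt_{x_k}(\varphi_k), \qquad
  \|F\|=\max|Q_F|.
\end{equation}
The substitution $z_k=e^{-2i\varphi_k}$ turns \eqref{eq:ww} into $v_f=\|(-1)^f\|$, as in \cite{shchukin}.
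This norm has the following properties.
\begin{enumerate}
\item[(i)] The constant $1$ and the indicator of a point have norm $1$. So changing one value of $f$ changes
$v_f$ by at most $2$.
\item[(ii)] The norm of a product of functions of disjoint sets of variables is the product of their norms.
In particular, unused variables do not matter.
\item[(iii)] Fixing a variable does not increase the norm: take $\varphi_k=0$ or $\pi/2$.
\item[(iv)] Replacing a variable by the sum modulo two of new variables preserves the norm, because
$\sum_{x \oplus y=b}t_x(\varphi)t_y(\psi)=t_b(\varphi+\psi)$.
\item[(v)] If $F_{ab}$ are the four slices of $F$ obtained by fixing two given variables, then
\begin{equation}\label{eq:slices}
  \|F\| \leqslant \max(\|F_{00}\|,\|F_{11}\|)+\max(\|F_{01}\|,\|F_{10}\|).
\end{equation}
Indeed, both $|\cos\varphi\cos\psi|+|\sin\varphi\sin\psi|$ and $|\cos\varphi\sin\psi|+|\sin\varphi\cos\psi|$
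are at most $1$.
\end{enumerate}
Two known values are needed. The function $\bigoplus_{j<k}x_jx_k$ of $n$ variables gives the Mermin
inequality, with $v_f=2^{(n-1)/2}$ \cite{ww,shchukin}. The function $x_1x_2x_3$ has $v_f=5/3$
\cite{ww,liang}.

\subsection{The smallest violations}

The bottom of the range of $v_f$ can be described completely.

\medskip\noindent
\textbf{A.} \textit{For every $n$ and every $f \in F_n$:
\begin{itemize}
\item $v_f=1$ if and only if $f$ is affine;
\item $v_f=\sqrt{2}$ if and only if $f$ has degree two and its graph is a chain graph;
\item $v_f=3/2$ if and only if $f$ has degree two and its graph is a blown-up pentagon.
\end{itemize}
In all other cases $v_f \geqslant 5/3$, and the value $5/3$ occurs for every $n \geqslant 3$.}
\medskip

Suppose $\deg f \geqslant 3$, say some monomial of $f$ is divisible by $x_1x_2x_3$. The coefficient of
$x_1x_2x_3$ is a nonzero function of the other variables; fix them so that it equals $1$. A shift of
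$(x_1,x_2,x_3)$ removes the quadratic terms of the resulting cubic, which is therefore equivalent to
$x_1x_2x_3$. By (iii), $v_f \geqslant 5/3$. By (ii), equality holds for $f=x_1x_2x_3 \in F_n$.

Affine functions have $v_f=1$, so let $\deg f=2$. By (ii), (iii) and the Mermin values for two and three
variables, an edge forces $v_f \geqslant \sqrt{2}$, while a triangle or a pair of separated edges forces $v_f
\geqslant 2$. By Sec.~\ref{sec:graphs} only chain graphs and blown-up pentagons remain. In both cases we may
drop the affine part of $f$.

For a chain graph, number the vertices in the given order. Let $\sigma_k$ be the Pauli matrix $X$ if $k$ is
black and $Z$ if $k$ is white. Moving every $Z$ to the left gives
$\sigma_1^{x_1}\ldots\sigma_n^{x_n}=(-1)^{f(\vec{x})}Z^bX^a$ for some $a,b$. Since
$\langle0|Z^bX^a(|0\rangle+|1\rangle)=1$, we get
\begin{equation}
  Q_{(-1)^f}=\langle0|e^{i\varphi_1\sigma_1}\ldots e^{i\varphi_n\sigma_n}(|0\rangle+|1\rangle).
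\end{equation}
The product is a unitary $2\times2$ matrix, so $v_f \leqslant \sqrt{2}$. This upper bound is a form of the
Golay-Rudin-Shapiro argument \cite{golay,rudin}. Multivariate versions of that argument were developed by
Parker and Riera \cite{parker} for complementary arrays.

For a blown-up pentagon, (ii) and (iv) reduce the problem to $f=\bigoplus_{j \in \mathbf{Z}_5}x_jx_{j+1}$.
Here $f(\vec{x}) \oplus f(\vec{x} \oplus \vec{y})=f(\vec{y}) \oplus \bigoplus_kx_k\eta_k$ with
$\eta_k=y_{k-1} \oplus y_{k+1}$. Therefore
\begin{equation}
  |Q_{(-1)^f}|^2=\sum_{\vec{y} \in V_5}(-1)^{f(\vec{y})}\prod_k\sum_{x=0,1}(-1)^{x\eta_k}\,
  \overline{t_x(\varphi_k)}\,t_{x \oplus y_k}(\varphi_k).
\end{equation}
Write $C_k=\cos2\varphi_k$ and $S_k=\sin2\varphi_k$. The inner sum equals $1$, $C_k$, $0$, $iS_k$ for
$(y_k,\eta_k)=(0,0)$, $(0,1)$, $(1,0)$, $(1,1)$ respectively. So $\vec{y}$ contributes only if each of its
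ones has exactly one neighboring one. This leaves $\vec{0}$ and the five vectors of weight two with adjacent
ones, and
\begin{equation}
  |Q_{(-1)^f}|^2=1+T, \qquad T=\sum_jC_{j-1}C_{j+1}S_{j-2}S_{j+2}.
\end{equation}
Let $C_j^2=(1+m_j)/2$, $S_j^2=(1-m_j)/2$ and $D_r=\sum_jm_jm_{j+r}$. The four factors of a term of $T$ can be
paired in three ways. Applying $2ab \leqslant a^2+b^2$ to each pairing gives
\begin{equation}
\begin{split}
  8T &\leqslant 4\sum_j(C_{j-1}^2C_{j+1}^2+S_{j-2}^2S_{j+2}^2)=10+D_1+D_2, \\
  8T &\leqslant 4\sum_j(C_{j-1}^2S_{j-2}^2+C_{j+1}^2S_{j+2}^2)=10-2D_1, \\
  8T &\leqslant 4\sum_j(C_{j-1}^2S_{j+2}^2+C_{j+1}^2S_{j-2}^2)=10-2D_2.
\end{split}
\end{equation}
Twice the first line plus the other two yields $T \leqslant 5/4$, with equality when all $\varphi_k=\pi/8$.
Hence $v_f=3/2$, and A is proved.

In particular, the two functions \eqref{eq:bent} both have the largest nonlinearity, yet $s_2$ has the
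largest violation and $r_m$ the smallest nontrivial one. We now show that a similar spread occurs at all
smaller nonlinearities.

\subsection{Violation and nonlinearity}

The next statement describes the joint range of $N_f$ and $v_f$. For even $n$ it covers every possible
nonzero value of $N_f$.

\medskip\noindent
\textbf{B.} \textit{Let $n \geqslant 2$. Every non-affine $f \in F_n$ satisfies
\begin{equation}\label{eq:bounds}
  \sqrt{2} \leqslant v_f \leqslant 1+2\sqrt{N_f}.
\end{equation}
Conversely, for every integer $1 \leqslant d \leqslant \rho_n$ and every real $1 \leqslant \tau \leqslant
\sqrt{d}$ there is $f \in F_n$ with}
\begin{equation}\label{eq:range}
  N_f=d, \qquad \tau/3 \leqslant v_f \leqslant 8\tau.
\end{equation}

The lower bound in \eqref{eq:bounds} is part of A. For the upper bound add to $f$ a nearest affine function.
Then $(-1)^f=1-2\cdot1_S$ with $|S|=N_f$, so
\begin{equation}\label{eq:set}
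  \bigl|v_f-2\|1_S\|\bigr| \leqslant 1.
\end{equation}
The numbers $\mu(\vec{x})=\prod_k|t_{x_k}(\varphi_k)|^2$ sum to $1$, and the Cauchy-Schwarz inequality gives
$\|1_S\| \leqslant \sqrt{|S|}$.

The converse rests on an auxiliary statement: \textit{if $m \geqslant 2$ and $0 \leqslant M<2^{m-1}$ is an
integer, there is $U \subseteq V_m$ such that}
\begin{equation}\label{eq:U}
  |U|=M, \qquad \|1_UF\| \leqslant 2\|F\| \quad \textit{for all } F.
\end{equation}
First allow any $m \geqslant 0$, but let $M$ be a sum of distinct integers from the list
$2^{m-2},2^{m-4},\ldots$ We claim that the factor $2$ can then be replaced by $1$. For $m \leqslant 1$ the
list is empty and we take $U=\varnothing$. For $m \geqslant 2$ slice along $x_1,x_2$. Leave the slices $01$
and $10$ empty. Make the slice $11$ full if $2^{m-2}$ occurs in $M$ and empty otherwise. Realize the rest of
$M$ in the slice $00$ by induction. The claim follows from \eqref{eq:slices} and (iii).

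For general $M$, realize its binary digits $2^{m-2},2^{m-4},\ldots$ in the slices $00$ and $11$ in this way.
If $m \geqslant 3$, make the subcube $(x_1,x_2,x_3)=(1,0,0)$ full or empty according to the digit $2^{m-3}$.
Realize the digits $2^{m-5},2^{m-7},\ldots$ in the subcube $(0,1,0)$, using the claim for $m-3$ variables. By
(ii) and (iii) each of the four slices of $1_UF$ has norm at most $\|F\|$. Now \eqref{eq:slices} gives
\eqref{eq:U}.

We turn to \eqref{eq:range} and begin with the case $d \leqslant 2^{n-2}$. By Sec.~\ref{sec:nl}, every
function of weight $d$ has nonlinearity $d$. By \eqref{eq:set} and \eqref{eq:U}, one of them has $v_f
\leqslant 5$. To find one with large violation, choose $k \leqslant n$ with $2^{k-3}<d \leqslant 2^{k-2}$.
Among the $2^k$ vectors supported on the first $k$ coordinates there are $d$ whose weights agree modulo $4$.
Let them form the support $S$ of $f$. Take $\varphi_j=\pi/4$ for $j \leqslant k$ and $\varphi_j=0$ otherwise.
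Then $|Q_{1_S}|=2^{-k/2}d>\sqrt{d/8}$, so
\begin{equation}
  v_f \geqslant \max\bigl(\sqrt{2},\sqrt{d/2}-1\bigr) \geqslant \sqrt{d}/3,
\end{equation}
where the first entry suffices for $d \leqslant 18$ and the second for $d>18$. Pass from the former function
to the latter by moving one point of the support at a time. By (i) each move changes $v_f$ by at most $4$.
The first function on the way with $v_f \geqslant \tau/3$ has $v_f \leqslant \max(5,\tau/3+4) \leqslant
8\tau$.

Now let $2^{n-2}<d \leqslant \rho_n$, so that $n \geqslant 4$, and put $m=\lfloor n/2\rfloor-1$. For
$k=0,\ldots,m$ let $h_k \in F_{n-2}$ be the sum of $s_2$ on $2k$ variables and $r_{m-k}$ on $2(m-k)$ other
variables. Each $h_k$ has nonlinearity $\rho_{n-2}$. By (ii) and A, its violation is $\sqrt{2}$ for $k=0$,
$2^k$ for $0<k<m$, and $2^{m-1/2}$ for $k=m$. The last value is at least $\tau/3$, because
$\tau<2^{(n-1)/2} \leqslant 2^{m+1}$. Let $h$ be the first $h_k$ with violation at least $\tau/3$.
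Consecutive values differ by a factor of at most $2$, so
\begin{equation}
  \tau/3 \leqslant v_h \leqslant \max(\sqrt{2},2\tau/3) \leqslant \sqrt{2}\,\tau.
\end{equation}
After adding an affine function we may assume $\wt(h)=\rho_{n-2}$. Then $g=h \oplus x_{n-1}x_n$ satisfies
\begin{equation}
  \wt(g)=2^{n-2}+2\rho_{n-2}=\rho_n=N_g.
\end{equation}
Since $0 \leqslant \rho_n-d<2\rho_{n-2}$, we can write $\rho_n-d=\epsilon\rho_{n-2}+M$ with $\epsilon \in
\{0,1\}$ and $0 \leqslant M<\rho_{n-2}<2^{n-3}$. Take $U \subseteq V_{n-2}$ as in \eqref{eq:U}, and define
$f$ by its slices along $x_{n-1},x_n$:
\begin{equation}
  f_{00}=h(1-1_U), \quad f_{11}=(1-h)(1-1_U), \quad f_{01}=(1-\epsilon)h, \quad f_{10}=h.
\end{equation}
The support of $f$ has $d$ points and lies in that of $g$, so $N_f=d$. The slice $10$ gives $v_f \geqslant
v_h$. With $H=(-1)^h$, the slices $00$ and $11$ of $(-1)^f$ are $\pm H+1_U(1 \mp H)$, and by \eqref{eq:U}
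their norms are at most $3v_h+2$. The other two slices have norm at most $v_h$. Thus \eqref{eq:slices} gives
$v_f \leqslant 4v_h+2 \leqslant (4\sqrt{2}+2)\tau<8\tau$. This completes the proof of B.

\subsection{The largest violation at a given nonlinearity}

When the number of parties is free, the constant in the upper bound can be found exactly.

\medskip\noindent
\textbf{C.} \textit{Let $v(d)$ be the supremum of $v_f$ over all $n$ and all $f \in F_n$ with $N_f=d$. Then}
\begin{equation}
  \lim_{d\to\infty}\frac{v(d)}{\sqrt{d}}=\frac{2}{\sqrt{e}}.
\end{equation}

For the lower bound take $n=d \geqslant 4$, and let the support $S$ of $f$ consist of the vectors of weight
one. Since $d \leqslant 2^{n-2}$, we have $N_f=d$. If all the angles equal $\arcsin d^{-1/2}$, then
\begin{equation}
  |Q_{1_S}|=\sqrt{d}\,(1-1/d)^{(d-1)/2} \geqslant \sqrt{d/e}.
\end{equation}

By \eqref{eq:set}, it remains to prove $|Q_{1_S}| \leqslant (e^{-1/2}+o(1))\sqrt{d}$ for $|S|=d$, uniformly
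in $n$, $S$ and the angles. Because $t_b(\varphi+\pi/2)=i\,t_{b \oplus 1}(\varphi)$, a shift of $S$ lets us
assume $|\varphi_k| \leqslant \pi/4$. Under the probability distribution $\mu$ the bits $x_k$ are then
independent, with means $p_k=\sin^2\varphi_k \leqslant 1/2$. We have
\begin{equation}
  Q_{1_S}=\sum_{\vec{x} \in S}\sqrt{\mu(\vec{x})}\,\omega(\vec{x}), \qquad
  \omega(\vec{x})=\prod_k(\pm i)^{x_k},
\end{equation}
where the signs are those of the $\varphi_k$. Put $\Lambda=\sum_kp_k$ and write $\mathbf{M}$ for the mean
with respect to $\mu$.

Suppose $\Lambda>4$. Then
\begin{equation}
  |\mathbf{M}\omega|=\prod_k\sqrt{1-2p_k(1-p_k)} \leqslant e^{-\Lambda/2}, \qquad
  |\mathbf{M}\omega^2|=\prod_k(1-2p_k) \leqslant e^{-2\Lambda}.
\end{equation}
By Fourier inversion on $\mathbf{Z}_4$, each of the four values of $\omega$ has probability at most
$(1+3e^{-2})/4<1/e$. Let $\theta$ be the argument of $Q_{1_S}$ and write $a_+=\max(a,0)$. The Cauchy-Schwarz
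inequality gives
\begin{equation}
  |Q_{1_S}|^2 \leqslant d\,\mathbf{M}\bigl[(\re e^{-i\theta}\omega)_+^2\bigr]
  \leqslant \frac{d}{e}\sum_{j=0}^3(\re e^{-i\theta}i^j)_+^2=\frac{d}{e}.
\end{equation}

Suppose now $\Lambda \leqslant 4$. Fix $K>1$ and let $B=\{\vec{x}: 1/(Kd) \leqslant \mu(\vec{x}) \leqslant
K/d\}$. The points of $S$ with $\mu<1/(Kd)$ contribute at most $\sqrt{d/K}$ to $|Q_{1_S}|$. There are at most
$d/K$ points with $\mu>K/d$, so by Cauchy-Schwarz they also contribute at most $\sqrt{d/K}$. Hence
\begin{equation}\label{eq:window}
  |Q_{1_S}|/\sqrt{d} \leqslant \sqrt{\mu(B)}+2/\sqrt{K}.
\end{equation}
The estimate of $\mu(B)$ is a Littlewood-Offord bound of the Poisson type studied in \cite{fks}, and here it
has a short direct proof. Put $\delta=1/(1+K^2)$ and condition on the values of all bits with $p_k \geqslant
\delta$. There are at most $4/\delta$ such bits, so these values have probability $\mu' \geqslant
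\delta^{4/\delta}$. With $k$ running over the bits with $0<p_k<\delta$, we have almost surely
\begin{equation}
  \mu(\vec{x})=\mu'e^{-Y}\prod_k(1-p_k), \qquad Y=\sum_ka_kx_k, \qquad a_k=\ln\frac{1-p_k}{p_k}>2\ln K.
\end{equation}
The product is at least $e^{-2\Lambda} \geqslant e^{-8}$. So $\vec{x} \in B$ means that $Y$ lies in an
interval $I$ of length $2\ln K$, and $0 \notin I$ as soon as $d>Ke^8\delta^{-4/\delta}$.

Replace the $x_k$ in $Y$ by independent Poisson variables with the same means. This changes the probability
of any event by at most $\sum_kp_k^2 \leqslant 4\delta$ \cite{lecam}. Now $Y$ is distributed as
$\xi_1+\ldots+\xi_P$, where $P$ is a Poisson variable and $\xi_1,\xi_2,\ldots$ is a random sequence,
independent of $P$, with values among the $a_k$. For each such sequence at most one partial sum lies in $I$,
and it is not the empty sum. A Poisson variable takes a given value $j \geqslant 1$ with probability at most
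$j^je^{-j}/j! \leqslant 1/e$. Therefore $\mu(B) \leqslant 1/e+4\delta$. Letting first $d\to\infty$ and then
$K\to\infty$ in \eqref{eq:window} proves C.

\section{Classification of Bell inequalities}\label{sec:class}

The affine term in \eqref{eq:group} changes the value of $f$ in a way that depends on the argument. This is
why the P\'olya theorem used in \cite{shchukin} does not apply to $\mathcal{G}_n$. Burnside's lemma still
does, as it does for the larger group with arbitrary affine substitutions \cite{hou}. The task is to find
which elements of $\mathcal{G}_n$ fix any function at all, and this can be read off from traces.

\subsection{The group $\mathcal{G}_n$ and signed permutations}

Represent $f$ by the vector $\sum_{\vec{x}}(-1)^{f(\vec{x})}|\vec{x}\rangle$. The transformations
\eqref{eq:group} become the $2^{2n+1}n!$ signed permutation matrices
\begin{equation}\label{eq:matrix}
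  A=\varepsilon P_\pi(R_1\otimes\ldots\otimes R_n), \qquad \varepsilon=\pm1, \quad R_k \in \{1,Z,X,XZ\},
\end{equation}
where $P_\pi$ permutes the tensor factors. By Burnside's lemma, the number $N_n$ of classes is the average,
over $A$, of the number of vectors with entries $\pm1$ fixed by $A$.

Let $|A|$ be the permutation matrix obtained by dropping the signs, and let $c$ be its number of cycles.
Then \textit{$A$ fixes $2^c$ such vectors if
\begin{equation}\label{eq:crit}
  \tr A^m=\tr|A|^m \quad \text{for all } m \geqslant 1,
\end{equation}
and none otherwise.} Indeed, on a cycle of $|A|$ a fixed vector can be chosen in two ways if the product of
the signs along the cycle is $+1$, and in no way if it is $-1$. If all these products are $+1$, then
\eqref{eq:crit} holds. A cycle of length $m$ with product $-1$ makes $\tr A^m<\tr|A|^m$. Note also that $c$
is the average of $\tr|A|^m$ over a period in $m$.

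\subsection{Traces}

Let $\pi$ have cycles of lengths $k_1,\ldots,k_\ell$. The product of the $R_k$ along a cycle of $\pi$ is, up
to sign, one of $1$, $Z$, $X$, $XZ$. Call this matrix $R$ the type of the cycle. Conjugating by tensor
products of the matrices $1,Z,X,XZ$, we can move all the $R_k$ of each cycle to a single site. After
renumbering the sites, $A$ is thus conjugate in $\mathcal{G}_n$ to $\varepsilon'T_1\otimes\ldots\otimes
T_\ell$, where a cycle of length $k$ and type $R$ gives the factor
\begin{equation}
  T|x_1,x_2,\ldots,x_k\rangle=|x_2,\ldots,x_k\rangle\otimes R|x_1\rangle.
\end{equation}
Fix $\pi$ and choose $\varepsilon$ and the $R_k$ in \eqref{eq:matrix} uniformly at random. Then the $\ell$
types and the sign $\varepsilon'$ are independent and uniform.

Let $q=\gcd(k,m)$. The matrix $T^m$ permutes the $k$ tensor factors in $q$ cycles of length $k/q$. Going once
around such a cycle takes $mk/q$ steps of $T$, during which a factor is multiplied by $R^{m/q}$. Hence
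\begin{equation}
  \tr T^m=(\tr R^{m/q})^q.
\end{equation}
Let $\nu(m)$ be the exponent of $2$ in $m$. The matrices $Z$, $X$, $XZ$ are traceless, $Z^2=X^2=1$ and
$(XZ)^2=-1$. This gives Table \ref{tbl:tr}; for the entry $(-1)^k$ note that $q \equiv k \pmod 2$ when
$\nu(m)>\nu(k)$. The traces of $|T|^m$ are given by the row $1$ for the types $1$ and $Z$, and by the row $X$
for the types $X$ and $XZ$.

\begin{table}[ht]
\begin{tabular}{|c|c|c|c|} \hline
type & $\nu(m) \leqslant \nu(k)$ & $\nu(m)=\nu(k)+1$ & $\nu(m) \geqslant \nu(k)+2$ \\ \hline
$1$  & $1$ & $1$      & $1$ \\
$Z$  & $0$ & $1$      & $1$ \\
$X$  & $0$ & $1$      & $1$ \\
$XZ$ & $0$ & $(-1)^k$ & $1$ \\ \hline
\end{tabular}
\caption{The values of $2^{-\gcd(k,m)}\tr T^m$.}\label{tbl:tr}
\end{table}

\subsection{The number of equivalence classes}

Let $\lambda=(k_1,\ldots,k_\ell)$ be a partition of $n$ with $n_j$ parts equal to $j$. Put
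$z_\lambda=\prod_jj^{n_j}n_j!$ and $L=\lcm(k_1,\ldots,k_\ell)$. Let $\ell_r$ be the number of parts not
divisible by $2^r$, and define
\begin{equation}
  c_r=\frac{1}{2^rL}\sum_{j=1}^L2^{\gcd(k_1,2^rj)+\ldots+\gcd(k_\ell,2^rj)}, \qquad
  w_r=
  \begin{cases}
    1/2 & \text{if } r=0, \\
    (2^{\ell_1}-1)\,2^{\ell_1-1} & \text{if } r=1, \\
    (2^{\ell_r}-2^{\ell_{r-1}})\,2^{\ell_r} & \text{if } r \geqslant 2.
  \end{cases}
\end{equation}
Note that $w_r=0$ when $2^{r-1}>n$.

\medskip\noindent
\textbf{D.} \textit{For every $n \geqslant 1$ the number of classes of Bell inequalities with respect to
$\mathcal{G}_n$ is}
\begin{equation}\label{eq:N}
  N_n=\sum_{\lambda\vdash n}\frac{K_\lambda}{z_\lambda}, \qquad
  K_\lambda=4^{-\ell}\sum_{r \geqslant 0}w_r2^{c_r}.
\end{equation}

A fraction $1/z_\lambda$ of all permutations has cycle lengths $\lambda$. So we must show that $K_\lambda$ is
the average number of fixed vectors for such a $\pi$. Call a cycle flipping if its type is $X$ or $XZ$.
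Define the level $r$ of $A$ as the least $r \geqslant 0$ such that no flipping cycle has length divisible by
$2^r$. By Table \ref{tbl:tr},
\begin{equation}
  \tr|A|^m=
  \begin{cases}
    2^{\gcd(k_1,m)+\ldots+\gcd(k_\ell,m)} & \text{if } 2^r \mid m, \\
    0 & \text{otherwise}.
  \end{cases}
\end{equation}
Averaging over $m$ shows that $|A|$ has $c_r$ cycles.

It remains to test \eqref{eq:crit}. If $2^r \nmid m$, both sides vanish. A cycle of type $Z$ with length
divisible by $2^r$ makes the condition fail at $m=2^r$. So every cycle of length divisible by $2^r$ must have
type $1$. When this holds, Table \ref{tbl:tr} gives for $2^r \mid m$
\begin{equation}\label{eq:ratio}
  \frac{\tr A^m}{\tr|A|^m}=
  \begin{cases}
    \varepsilon' & \text{if } \nu(m)=0, \\
    (-1)^b & \text{if } \nu(m)=1, \\
    1 & \text{if } \nu(m) \geqslant 2,
  \end{cases}
\end{equation}
where $b$ is the number of cycles of odd length and type $XZ$. We now count which of the $4^\ell$ assignments
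of types pass the test at each level.

At level $0$ all types must be $1$, and we need $\varepsilon'=1$, which has probability $w_0=1/2$.

At level $1$ the flipping cycles form a nonempty subset of the $\ell_1$ odd cycles. Once it is chosen, each
odd cycle has two possible types. Exactly half of these choices make $b$ even, and $\varepsilon'$ is free.
This gives $w_1$ assignments.

At level $r \geqslant 2$ the flipping cycles form a subset of the $\ell_r$ cycles of length not divisible by
$2^r$, and at least one of them has length divisible by $2^{r-1}$. There are $2^{\ell_r}-2^{\ell_{r-1}}$ such
subsets. Each of the $\ell_r$ cycles then has two possible types, and \eqref{eq:ratio} imposes nothing more.
This gives $w_r$ assignments.

The average number of fixed vectors is therefore $K_\lambda$, which completes the proof.

For example, the partitions $(1,1,1)$, $(2,1)$, $(3)$ have $K_\lambda=9$, $5$, $3$, so
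$N_3=9/6+5/2+3/3=5$. Table \ref{tbl:N} lists the values up to $n=7$. The first five agree with the known ones
\cite{ww,shchukin,oeis}. The terms for $n=5,6,7$ are given in the Appendix.

\begin{table}[ht]
\begin{tabular}{|c|r|} \hline
$n$ & $N_n$ \\ \hline
1 & $1$ \\
2 & $2$ \\
3 & $5$ \\
4 & $39$ \\
5 & $22\,442$ \\
6 & $3\,130\,528\,740\,208$ \\
7 & $2\,060\,435\,301\,633\,384\,858\,581\,224\,330\,144$ \\ \hline
\end{tabular}
\caption{The number of inequivalent Bell inequalities for $n$ qubits.}\label{tbl:N}
\end{table}

\section{Conclusion}

The enumeration of \cite{shchukin} has been extended from the Jevons group to the full relabeling group, for
any number of qubits. The relation between nonlinearity and quantum violation has been shown to be
one-sided. A violation $v$ requires nonlinearity at least $(e/4-o(1))v^2$ as $v\to\infty$, and this is sharp.
On the other hand, every nonlinearity up to $\rho_n$ is compatible with a violation of at most $8$. At the
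lower end of the range, statement A gives a counterpart of the uniqueness theorem for Mermin inequalities.

Three problems are left open:
\begin{enumerate}
\item[(i)] a normal form for the classes, which \eqref{eq:N} counts but does not list;
\item[(ii)] the best constants in \eqref{eq:range}, and its extension to the nonlinearities above $\rho_n$
which occur for large odd $n$ \cite{pw};
\item[(iii)] the values of $v_f$ that follow $5/3$.
\end{enumerate}

\appendix

\section{Five, six and seven qubits}

Table \ref{tbl:K} lists the terms of \eqref{eq:N}. Exponents in $\lambda$ denote repeated parts. The nonzero
summands of $K_\lambda$ are written in order of increasing $r$. The sums $\sum_\lambda(n!/z_\lambda)K_\lambda$
are
\begin{equation}
\begin{split}
  5!\,N_5 &= 2\,693\,040, \\
  6!\,N_6 &= 2\,253\,980\,692\,949\,760, \\
  7!\,N_7 &= 10\,384\,593\,920\,232\,259\,687\,249\,370\,623\,925\,760.
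\end{split}
\end{equation}

\begin{table}[ht]
\begin{tabular}[t]{|l|r|l|} \hline
$\lambda$ & $n!/z_\lambda$ & $K_\lambda$ \\ \hline
$1^5$      & 1   & $2^{21}+31\cdot2^{10}$ \\
$2\,1^3$   & 10  & $2^{15}+7\cdot2^{10}+2^7$ \\
$2^2\,1$   & 15  & $2^{13}+2^{10}+3\cdot2^6$ \\
$3\,1^2$   & 20  & $2^9+7\cdot2^4$ \\
$3\,2$     & 20  & $2^7+2^4+2^3$ \\
$4\,1$     & 30  & $2^7+2^6+2^3$ \\
$5$        & 24  & $2^5+2^2$ \\ \hline
$1^6$      & 1   & $2^{51}+63\cdot2^{25}$ \\
$2\,1^4$   & 15  & $2^{37}+15\cdot2^{25}+2^{15}$ \\
$2^2\,1^2$ & 45  & $2^{31}+3\cdot2^{25}+3\cdot2^{14}$ \\
$2^3$      & 15  & $2^{29}+7\cdot2^{13}$ \\
$3\,1^3$   & 40  & $2^{23}+15\cdot2^{11}$ \\
$3\,2\,1$  & 120 & $2^{17}+3\cdot2^{11}+2^7$ \\
$3^2$      & 40  & $2^{19}+3\cdot2^9$ \\
$4\,1^2$   & 90  & $2^{17}+3\cdot2^{15}+2^7$ \\
$4\,2$     & 90  & $2^{17}+2^{13}+2^7$ \\
$5\,1$     & 144 & $2^{11}+3\cdot2^5$ \\
$6$        & 120 & $2^{11}+2^5$ \\ \hline
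\end{tabular}
\qquad
\begin{tabular}[t]{|l|r|l|} \hline
$\lambda$ & $n!/z_\lambda$ & $K_\lambda$ \\ \hline
$1^7$       & 1   & $2^{113}+127\cdot2^{56}$ \\
$2\,1^5$    & 21  & $2^{83}+31\cdot2^{56}+2^{31}$ \\
$2^2\,1^3$  & 105 & $2^{69}+7\cdot2^{56}+3\cdot2^{30}$ \\
$2^3\,1$    & 105 & $2^{63}+2^{56}+7\cdot2^{29}$ \\
$3\,1^4$    & 70  & $2^{53}+31\cdot2^{26}$ \\
$3\,2\,1^2$ & 420 & $2^{39}+7\cdot2^{26}+2^{15}$ \\
$3\,2^2$    & 210 & $2^{33}+2^{26}+3\cdot2^{14}$ \\
$3^2\,1$    & 280 & $2^{41}+7\cdot2^{20}$ \\
$4\,1^3$    & 210 & $2^{39}+7\cdot2^{34}+2^{15}$ \\
$4\,2\,1$   & 630 & $2^{37}+2^{34}+2^{29}+2^{15}$ \\
$4\,3$      & 420 & $2^{19}+2^{16}+2^7$ \\
$5\,1^2$    & 504 & $2^{25}+7\cdot2^{12}$ \\
$5\,2$      & 504 & $2^{19}+2^{12}+2^7$ \\
$6\,1$      & 840 & $2^{23}+2^{20}+2^{11}$ \\
$7$         & 720 & $2^{17}+2^8$ \\ \hline
\end{tabular}
\caption{The terms of \eqref{eq:N} for $n=5,6$ (left) and $n=7$ (right).}\label{tbl:K}
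\end{table}

\end{document}
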